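\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{example*}{Example}

\title[Valuated delta matroids and principal pivots]{Valuated Delta Matroids and Principal Pivots of Hermitian Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheung, Chin, Liu, and Vinzant proved that the valuations of the principal minors of a Hermitian or skew-Hermitian matrix over a valued field form a valuated $\Delta$-matroid. We give a short proof of this theorem, using one principal pivot, the formula for a $2\times 2$ determinant, and the Leibniz expansion. The argument extends to all matrices $A$ for which $A+\overline{A}^T$ or $A-\overline{A}^T$ has rank one, and this settles three conjectures from their paper.
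\end{abstract}

\maketitle

The nonzero maximal minors of a matrix determine a matroid. Over a field with a nonarchimedean valuation, the valuations of these minors determine a \emph{valuated matroid} in the sense of Dress and Wenzel \cite{DW92}. For principal minors, the role of matroids is played by \emph{$\Delta$-matroids}. Bouchet \cite{Bouchet} showed that the nonzero principal minors of a symmetric or skew-symmetric matrix form a $\Delta$-matroid. Versions for fields with an involution are due to Br\"and\'en \cite{B07} over the complex numbers, and to Kant\'e \cite{Kante} and Brijder and Hoogeboom \cite{BH} in general.

A valuated theory for skew-symmetric matrices, based on Pfaffians, appears in the work of Wenzel \cite{Wenzel} and Rinc\'on \cite{Rincon}. To include symmetric and Hermitian matrices, Cheung, Chin, Liu, and Vinzant \cite{CCLV} define a \emph{valuated $\Delta$-matroid} to be a height function on the vertices of the cube whose regular subdivision consists of $\Delta$-matroid polytopes. Their main theorem says that the valuations of the principal minors of a Hermitian or skew-Hermitian matrix give such a function.

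The proof in \cite{CCLV} first enlarges the field to make the value group dense, so that a normal vector to an edge of the subdivision can be realized by a scaling of variables. It then factors the Rayleigh differences of a determinantal polynomial by Dodgson condensation, and shows that the factorization descends to the residue field, where it rules out long edges. More recently, Chin \cite{Chin} proved the analogous statement for multiaffine stable polynomials over the complex Puiseux series. This gives a second proof for Hermitian matrices over that particular field, which rests on Tarski's principle and on the support theorem of \cite{B07}.

We show that none of these tools is needed. The reason can be seen in a small case.

\begin{example*}
Let $A=(a_{jk})$ be a symmetric $3\times 3$ matrix whose principal minors of sizes one and two all have positive valuation. Since
\[
a_{jk}^2=a_{jj}a_{kk}-\det\begin{pmatrix}a_{jj}&a_{jk}\\ a_{jk}&a_{kk}\end{pmatrix},
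\]
every entry of $A$ has positive valuation, and hence so does $\det A$. Thus the lowest vertices of the lifted cube cannot be just the two ends $(0,0,0)$ and $(1,1,1)$ of its main diagonal.
\end{example*}

The general proof is this observation with real weights attached to the indices, after a pivot that moves one vertex of a cell to the origin. It is a weighted form of the pivoting proof of Bouchet's theorem, as presented for example in \cite[Section 3]{BH}. The pivot is due to Tucker \cite{Tucker}, and estimating a determinant by row and column weights is a standard device \cite{Murota}. What we add is the inequality \eqref{eq:key} below, which carries Bouchet's argument over to valued fields, and its extension to a larger class of matrices. No outside results are used in the proofs.

The paper contains the following results.

\begin{itemize}
\item We prove the main theorem of \cite{CCLV} by checking the exchange axiom directly on each cell (Theorem~\ref{thm:main}). The stronger version for determinantal polynomials follows by bordering the matrix (Theorem~\ref{thm:pencil}).

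\item We show that the hypothesis $\overline{A}^T=\pm A$ can be weakened to $\rank(A\mp\overline{A}^T)\le 1$, and that rank two is not allowed (Theorem~\ref{thm:rankone} and Example~\ref{ex:sharp}). This proves Conjectures 6.13 and 6.16 of \cite{CCLV}.

\item We deduce a single statement about isotropic subspaces that covers symplectic, quadratic, and Hermitian forms (Theorem~\ref{thm:isotropic}). Its odd-dimensional Hermitian case is Conjecture 7.3 of \cite{CCLV}.
\end{itemize}

\section{$\Delta$-matroids and cells of regular subdivisions}

A nonempty family $\cF$ of subsets of $[n]$ is a \emph{$\Delta$-matroid} if it satisfies the \emph{exchange axiom}: for all $T,U\in\cF$ and $i\in T\Delta U$, there is some $j\in T\Delta U$ with $T\Delta\{i,j\}\in\cF$. The choice $j=i$ is permitted. Its \emph{polytope} is $\conv\{e_S:S\in\cF\}$, where $e_S\in\{0,1\}^n$ is the indicator vector of $S$.

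Let $p:\{0,1\}^n\to\R\cup\{\infty\}$ be a function. We write $p_S$ for $p(e_S)$, and shorten $p_{\{j\}}$ and $p_{\{j,k\}}$ to $p_j$ and $p_{jk}$. The cells of the subdivision \emph{induced} by $p$ are the projections to $\R^n$ of the lower faces of $\conv\{(e_S,p_S):p_S<\infty\}$. Following \cite{CCLV}, we say that $p$ is a \emph{valuated $\Delta$-matroid} if each cell is the polytope of a $\Delta$-matroid. The constant function $\infty$ has no cells and satisfies this condition vacuously, so we exclude it for the rest of this section.

For $w\in\R^n$, put $w(S)=\sum_{i\in S}w_i$ and
\[
\cF_w(p)=\{S\subseteq[n] : p_S+w(S)\text{ is minimal}\}.
\]
The lower face with inner normal $(w,1)$ projects to $\conv\{e_S:S\in\cF_w(p)\}$. Hence \emph{$p$ is a valuated $\Delta$-matroid if and only if $\cF_w(p)$ satisfies the exchange axiom for every $w\in\R^n$}. In that case an edge $\cF_w(p)=\{T,U\}$ must have $|T\Delta U|\le 2$, which is the form of the condition verified in \cite{CCLV}.

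Two simple operations preserve valuated $\Delta$-matroids.

\smallskip
\noindent\emph{Reflection.} Let $p'_S=p_{S\Delta T}+c$ for a fixed set $T$ and constant $c\in\R$. If $w'$ is obtained from $w$ by negating the coordinates in $T$, then $w(S\Delta T)=w(T)+w'(S)$. Therefore
\begin{equation}\label{eq:reflect}
\cF_{w'}(p')=\{S\Delta T:S\in\cF_w(p)\}.
\end{equation}

\noindent\emph{Restriction to a face.} Let $p$ be defined on the subsets of $R\sqcup[n]$, and suppose that $p'_S=p_{R\cup S}$ is finite for some $S\subseteq[n]$. If we extend $w\in\R^n$ by sufficiently negative weights on $R$, then the minimizers for $p$ are exactly the sets $R\cup S$ with $S\in\cF_w(p')$.

\section{Principal minors of Hermitian matrices}

From now on, $K$ is a field with a nonarchimedean valuation $\nu:K\to\R\cup\{\infty\}$ and an automorphism $a\mapsto\overline{a}$ of order at most two such that $\nu(\overline{a})=\nu(a)$. We assume nothing about the value group or the characteristic. For a matrix $M$ over $K$, write $M^*=\overline{M}^T$. We fix a sign $\sigma\in\{\pm1\}$, so that the equation $A^*=\sigma A$ describes \emph{Hermitian} matrices when $\sigma=1$ and \emph{skew-Hermitian} matrices when $\sigma=-1$. The entries of a square matrix $A$ are denoted $a_{jk}$, and its principal minor on the index set $S$ is denoted $A_S$, with $A_\emptyset=1$.

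The goal of this section is to prove the following two theorems.

\begin{theorem}[{\cite[Theorem 6.1]{CCLV}}]\label{thm:main}
Let $A\in K^{n\times n}$ satisfy $A^*=\sigma A$. Then $p_S=\nu(A_S)$ is a valuated $\Delta$-matroid.
\end{theorem}

\begin{theorem}[{\cite[Theorem 6.2]{CCLV}}]\label{thm:pencil}
Let $A\in K^{r\times r}$ satisfy $A^*=\sigma A$, let $v_1,\dots,v_n\in K^r$, and write
\[
f=\det\Big(A+\sum_{i=1}^n x_iv_iv_i^*\Big)=\sum_{S\subseteq[n]}c_S\,x^{[n]\setminus S}.
\]
Then $p_S=\nu(c_S)$ is a valuated $\Delta$-matroid.
\end{theorem}

The only preparation we need is Tucker's principal pivot \cite{Tucker}, with signs chosen to respect the symmetry of $A$. We include the proof.

\begin{lemma}\label{lem:pivot}
Let $A\in K^{n\times n}$ and suppose $A_T\neq0$. Then there is a matrix $B\in K^{n\times n}$ such that $B_S=\pm A_{S\Delta T}/A_T$ for all $S\subseteq[n]$ and $\rank(B-\sigma B^*)=\rank(A-\sigma A^*)$.
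\end{lemma}

\begin{proof}
Let $E=\diag(e_T)$, and set
\[
P=EA+(I-E),\qquad Q=(I-E)A-\sigma E,\qquad B=QP^{-1}.
\]
Here $P$ is invertible because $\det P=A_T$.

The matrix that has the rows of $B$ in the positions $S$ and the rows of $I$ elsewhere has determinant $B_S$. Multiplying it on the right by $P$ gives the matrix with the rows of $Q$ in the positions $S$ and the rows of $P$ elsewhere. Up to sign, these are the rows of $A$ in the positions $S\Delta T$ and the rows of $I$ elsewhere. Hence $B_SA_T=\pm A_{S\Delta T}$.

Next, $P^*BP=P^*Q=(I-E)A-\sigma A^*E$. Subtracting $\sigma$ times the conjugate transpose of this equation gives $P^*(B-\sigma B^*)P=A-\sigma A^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w\in\R^n$, let $T,U\in\cF_w(p)$, and let $i\in T\Delta U$. We have $A_T\ne0$, since $p_\emptyset=0$ is finite. By Lemma~\ref{lem:pivot}, the reflected function $p_{S\Delta T}-p_T$ also comes from a matrix $B$ with $B^*=\sigma B$. So by \eqref{eq:reflect} we may assume that $T=\emptyset$. Then $i\in U$, and the numbers $q_S=p_S+w(S)$ are nonnegative and vanish exactly for $S\in\cF_w(p)$. We must find $j\in U$, possibly equal to $i$, with $q_{\{i,j\}}=0$.

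For $j\neq k$ we have $a_{jk}a_{kj}=a_{jj}a_{kk}-A_{\{j,k\}}$ and $\nu(a_{jk})=\nu(a_{kj})$. Therefore
\begin{equation}\label{eq:key}
2\nu(a_{jk})\ge\min(p_j+p_k,\;p_{jk}).
\end{equation}
In terms of the weighted valuations $h_{jk}=\nu(a_{jk})+\frac12(w_j+w_k)$, this gives
\begin{equation}\label{eq:weighted}
h_{jj}=q_j\ge0\qquad\text{and}\qquad 2h_{jk}\ge\min(q_j+q_k,\;q_{jk})\ge0\quad\text{for }j\neq k.
\end{equation}
Some term in the Leibniz expansion of $A_U$ has valuation at most $p_U$. The corresponding permutation $\pi$ of $U$ satisfies
\[
\sum_{k\in U}h_{k\pi(k)}\le p_U+w(U)=0.
\]
All the summands are nonnegative, so $h_{ij}=0$ for $j=\pi(i)\in U$. By \eqref{eq:weighted}, either $q_i=0$ or $q_{ij}=0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pencil}]
Let $V$ be the matrix with columns $v_1,\dots,v_n$. The bordered matrix
\[
N=\begin{pmatrix}A&V\\ \sigma V^*&0\end{pmatrix}
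\]
satisfies $N^*=\sigma N$. Index its rows and columns by $R\sqcup[n]$, where $|R|=r$. Put $y_i=-\sigma/x_i$ and $Y=\diag(y_1,\dots,y_n)$. We compute one determinant in two ways, by expanding in the $y_i$ and by taking a Schur complement:
\[
\sum_{S\subseteq[n]}N_{R\cup S}\,y^{[n]\setminus S}
=\det\begin{pmatrix}A&V\\ \sigma V^*&Y\end{pmatrix}
=y_1\cdots y_n\det(A-\sigma VY^{-1}V^*)=y_1\cdots y_n\,f.
\]
Comparing coefficients gives $c_{[n]\setminus S}=\pm N_{R\cup S}$. Thus $p$ is obtained from the valuated $\Delta$-matroid of $N$ by restricting to a face and reflecting.
\end{proof}

\subsection{Extension to rank one perturbations}

The inequality \eqref{eq:key} can hold even when $a_{jk}$ and $a_{kj}$ have different valuations. This leads to a stronger theorem.

\begin{theorem}\label{thm:rankone}
Theorems~\ref{thm:main} and~\ref{thm:pencil} remain true when the hypothesis $A^*=\sigma A$ is replaced by $\rank(A-\sigma A^*)\le1$.
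\end{theorem}

\begin{proof}
Let $D=A-\sigma A^*$, with entries $d_{jk}=a_{jk}-\sigma\overline{a_{kj}}$. The new hypothesis is preserved by the pivot of Lemma~\ref{lem:pivot}. It is also preserved by bordering, since $N-\sigma N^*$ is $D$ padded with zeros. The only other use of symmetry in the two proofs was to obtain \eqref{eq:key}, so it is enough to prove that inequality.

If $\nu(a_{jk})=\nu(a_{kj})$, the earlier derivation applies. Otherwise $\nu(d_{jk})$ and $\nu(d_{kj})$ are both equal to $\min(\nu(a_{jk}),\nu(a_{kj}))$. We have $d_{jk}d_{kj}=d_{jj}d_{kk}$ because $\rank D\le1$, and each diagonal entry satisfies $\nu(d_{jj})\ge\nu(a_{jj})=p_j$. Hence
\[
2\nu(a_{jk})\ge\nu(d_{jk}d_{kj})=\nu(d_{jj}d_{kk})\ge p_j+p_k.\qedhere
\]
\end{proof}

The two parts of the next corollary are Conjectures 6.13 and 6.16 of \cite{CCLV}. The first was left open there for fields of characteristic zero with residue characteristic two, and the second for nontrivial valuations.

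\begin{corollary}\label{cor:conj}
Let $B,C\in K^{n\times n}$, where $C$ is Hermitian of rank one. The function $p_S=\nu(A_S)$ is a valuated $\Delta$-matroid in each of the following cases.
\begin{enumerate}
\item $A=B+C$, where $B$ is skew-Hermitian.
\item $A=B+\omega C$, where $B$ is Hermitian, $K$ has characteristic two, and $\omega\in K$ satisfies $\overline{\omega}=\omega+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The matrix $A+A^*$ equals $2C$ in the first case and $C$ in the second. Apply Theorem~\ref{thm:rankone} with $\sigma=-1$.
\end{proof}

\begin{example}\label{ex:sharp}
The bound on the rank cannot be raised to two. Over any $K$, consider
\[
A=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix},
\qquad\text{for which}\qquad
A-A^*=\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}
\]
has rank two. The only nonzero principal minors of $A$ are $A_\emptyset$ and $A_{\{1,2,3\}}$, and the family $\{\emptyset,\{1,2,3\}\}$ violates the exchange axiom.
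\end{example}

\section{Isotropic subspaces of sesquilinear forms}

We finish by translating Theorem~\ref{thm:rankone} into a statement about subspaces. Give $K^{2n+1}$ the coordinates $(x_1,\dots,x_n,y_1,\dots,y_n,z)$, choose $\alpha\in K$, and consider the sesquilinear form
\[
b\big((x,y,z),(x',y',z')\big)=\sum_{i=1}^n\big(x_i\overline{y_i'}-\sigma y_i\overline{x_i'}\big)+\alpha z\overline{z'}.
\]
Let $L$ be an $n$-dimensional subspace, presented as the row space of an $n\times(2n+1)$ matrix $M$. We define $p_S(L)$ to be the valuation of the maximal minor of $M$ on the columns $x_i$ for $i\in S$ and $y_i$ for $i\notin S$. Changing $M$ alters this function only by an additive constant.

\begin{theorem}\label{thm:isotropic}
Suppose that $b$ vanishes on $L\times L$ and that $L$ does not contain the $z$-axis. Then $S\mapsto p_S(L)$ is a valuated $\Delta$-matroid and is not identically $\infty$.
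\end{theorem}

This includes all the cases considered in \cite[Section 7]{CCLV}. Spaces of even dimension correspond to the hyperplane $z=0$. The symplectic case has $\sigma=1$ and the identity involution. In the quadratic case we take $\sigma=-1$ and the identity involution, and let $b$ be the bilinear form associated to the quadratic form. The Hermitian case has $\sigma=-1$ and a nontrivial involution. In odd dimension the $z$-axis is anisotropic, so it does not lie in $L$. We therefore obtain both Theorem 7.2 and Conjecture 7.3 of \cite{CCLV}.

\begin{proof}
For each $i$, the substitution $(x_i,y_i)\mapsto(y_i,-\sigma x_i)$ preserves $b$ and reflects the function $p(L)$, so we may apply it freely. Among the first $2n$ columns of $M$, choose a maximal linearly independent set that contains at most one column from each pair $\{x_i,y_i\}$. After substitutions, this set is $\{y_i:i\in J\}$ for some $J\subseteq[n]$.

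We claim that $J=[n]$. If not, then $L$ contains a nonzero vector $u=(x,y,z)$ with $y_i=0$ for all $i\in J$. By maximality, the columns $x_i$ and $y_i$ with $i\notin J$ are linear combinations of the chosen ones, so these coordinates of $u$ also vanish. Now $b(u,u)=0$ gives $\alpha\overline{z}=0$. It follows that every $u'=(x',y',z')\in L$ satisfies
\[
0=b(u',u)=-\sigma\sum_{i\in J}y_i'\,\overline{x_i}.
\]
The chosen columns are independent, so $x=0$. Thus $u$ spans the $z$-axis, a contradiction.

After row operations we therefore have $M=\begin{pmatrix}A&I&v\end{pmatrix}$ for a square matrix $A$ and a column vector $v$, and then $p_S(L)=\nu(A_S)$. Evaluating $b$ on pairs of rows of $M$ gives $A-\sigma A^*=-\alpha vv^*$. This matrix has rank at most one, so Theorem~\ref{thm:rankone} applies.
\end{proof}

\end{document}
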